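\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal L}

\title{Global Weak Solutions to the Compressible Navier--Stokes Equations with Degenerate Viscosities:\\ Data of Infinite Energy and the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic Navier--Stokes equations with pressure $\rho^\ga$ and Bresch--Desjardins viscosities of order $\rho^\al$, on the torus or the whole space of dimension $N\ge2$, for $\ga>1$ and $1-1/N<\al\le2\ga$. We construct global weak solutions for large data without assuming finite energy or any regularity of the initial density. It suffices that the effective velocity be square integrable and that the density lie in $L^r$ for some
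$r>r_c=\min\{\ga,\,N(2\ga-2\al+1)/(N+2)\}$, with a finite second moment in the whole space. For $\ga<\al+1/N$ the density may be a finite measure. Both thresholds are sharp among solutions with bounded effective kinetic energy. For data of finite energy, the construction contains the existence theorems of Li and Xin and enlarges their range of exponents.
\end{abstract}

\section{Introduction and main results}

A viscous barotropic fluid with density $\rho\ge0$ and velocity $u$ obeys
\begin{equation}\label{NS}
\begin{cases}\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\div\mathbb S+\na P=0.\end{cases}
\end{equation}
Here $t>0$, $x\in\Omega=\T^N$ or $\R^N$ with $N\ge2$, and $P=\rho^\ga$ with $\ga>1$. Let $\mathcal Du$ and $\mathcal Au$ be the symmetric and antisymmetric parts of $\na u=(\partial_ju_i)$. The stress is
\begin{equation}\label{stress}
\mathbb S=h\,(\mathcal Du+\sigma\mathcal Au)+g\div u\,\mathbb I,\qquad h=\rho^\al,\quad g=(\al-1)\rho^\al,
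\end{equation}
where $\sigma=0$ gives the symmetric tensor and $\sigma=1$ the full gradient. We always assume
\[
\beta\triangleq\al-1+1/N>0,
\]
which says that the bulk viscosity $g+h/N$ is positive.

For constant viscosities, weak solutions with large data go back to Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. The degenerate theory rests on the relation $g=\rho h'-h$ of Bresch--Desjardins \cite{BD1,BD2}. Put $S(\rho)=\rho^\al/(\al-1)$, or $S=\rho\log\rho$ if $\al=1$, and
\[
s=S',\qquad Z=\tfrac{2\al}{2\al-1}\rho^{\al-1/2},\qquad v=u+\na s(\rho).
\]
Thus $\sqrt\rho v=\sqrt\rho u+\na Z$ and $\rho v=\rho u+\na h$. In terms of the effective velocity $v$, the system becomes
\begin{equation}\label{veq}
\rho_t+\div(\rho v)=\Delta\rho^\al,\qquad
(\rho v)_t+\div(\rho v\otimes u)+\na P=(1+\sigma)\div(h\mathcal Au).
\end{equation}
The energy of $v$ is the BD entropy.

Mellet--Vasseur \cite{MV} proved stability of weak solutions. Existence for $\al=1$ was obtained independently by Vasseur--Yu \cite{VY} and Li--Xin \cite{LX}. On both domains, Li--Xin also treated $N=2$ with $\al>1/2$, $\ga\ge2\al-1$, and $N=3$ with $\sigma=1$, $3/4\le\al<2$ and restricted $\ga$. Lacroix-Violet--Vasseur \cite{LV} introduced renormalization in the velocity. Combining it with the $\kappa$-entropy of Bresch--Desjardins--Zatorska \cite{BDZ}, Bresch--Vasseur--Yu \cite{BVY} reached $2/3<\al<4$, $\ga>1$ on $\T^3$. For $\al=1$ in the whole space see also \cite{AHS}, and for recent regular solutions under symmetry see \cite{CZZ,HLM}.

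These constructions of weak solutions all require
\begin{equation}\label{old}
\rho_0\in L^\ga,\qquad \na\rho_0^{\al-1/2}\in L^2,\qquad \sqrt{\rho_0}u_0\in L^2 .
\end{equation}
However, the first equation of \eqref{veq} is parabolic. Haspot used this to relate the pressureless system to Barenblatt solutions \cite{H1}. He also showed that a discontinuous density is smoothed when $v_0$ is regular, in one dimension \cite{H2} and for radial flows \cite{H3}. The purpose of this paper is to dispense with all three conditions in \eqref{old}, for large data without symmetry, and to find how singular $\rho_0$ may be.

\begin{definition}\label{def1}
A pair $(\rho,u)$, with $0\le\rho\in L^\infty(0,\infty;L^1(\Omega))$ and $u=0$ on $\{\rho=0\}$, is a \emph{weak solution} if the following hold.

(i) There is a matrix field $\mathbb G$ with $\sqrt h\,\mathbb G=\na(hu)-\sqrt\rho u\otimes\na Z$, and for all $0<\tau<T<\infty$,
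\begin{equation}\label{class}
\rho\in L^\infty(\tau,T;L^\ga),\quad \sqrt\rho u,\ \na Z\in L^\infty(\tau,T;L^2),\quad
\mathbb G,\ \na\rho^{\frac{\ga+\al-1}2}\in L^2(\tau,T;L^2).
\end{equation}

(ii) System \eqref{NS} holds in $\mathcal D'(\Omega\times(0,\infty))$, with $h\na u$ read as $\sqrt h\,\mathbb G$.

(iii) For each $b\in C[0,\infty)\cap C^2(0,\infty)$ with $|b''|\le Cs'$,
\begin{equation}\label{ren}
b(\rho)_t+\div(b'(\rho)\rho u)=(b''/s')(\rho)\,\sqrt\rho u\cdot\na Z\quad\text{in }\mathcal D'.
\end{equation}
\end{definition}

Taking the gradient of \eqref{ren} with $b=h$ shows that weak solutions satisfy \eqref{veq}. Limits as $t\to0$ are always taken outside a null set of times.

\begin{definition}\label{def2}
Let $\rho_0\ge0$ be a finite measure and $v_0\in L^2(d\rho_0)$. A weak solution \emph{has data $(\rho_0,v_0)$} if
\begin{equation}\label{near0}
\sqrt\rho v\in L^\infty(0,1;L^2),\qquad \sqrt\rho u\in L^1(0,1;L^2),\qquad P\in L^1(0,1;L^1),
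\end{equation}
and $\rho(t)\to\rho_0$, $(\rho v)(t)\to v_0\rho_0$ in $\mathcal D'(\Omega)$ as $t\to0$.
\end{definition}

Set
\[
r_*=\frac{N(2\ga-2\al+1)}{N+2},\qquad r_c=\min\{r_*,\ga\}.
\]
Note that $r_*<1$ exactly when $\ga<\al+1/N$. Our main result is the following.

\begin{theorem}\label{th1}
Let $\Omega=\T^N$ or $\R^N$, $N\ge2$, $\sigma\in\{0,1\}$, and
\begin{equation}\label{range}
\ga>1,\qquad 1-1/N<\al\le2\ga .
\end{equation}
Let $r\in[1,\ga]$ satisfy $r>r_*$ or $r=\ga$. Let $\rho_0\ge0$ be a finite measure, which belongs to $L^r$ if $r>1$ and has finite second moment if $\Omega=\R^N$. Then for every $v_0\in L^2(d\rho_0)$ there is a global weak solution with data $(\rho_0,v_0)$, and
\begin{equation}\label{smooth}
\int_\Omega\big(\rho|u|^2+\rho^\ga+|\na\rho^{\al-1/2}|^2\big)dx\le Ct^{-2}\quad\text{for a.e. }t\in(0,1).
\end{equation}
If $\al\le1$ or $\rho_0\in L^\al$, then also $(\rho u)(t)\to v_0\rho_0-\na h_0$ in $\mathcal D'(\Omega)$. Here $h_0=\rho_0$ if $\al=1$, and otherwise $h_0=(\rho_0^{ac})^\al$, where $\rho_0^{ac}$ is the absolutely continuous part of $\rho_0$.
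\end{theorem}

Under \eqref{old} no moment is needed.

\begin{theorem}\label{th2}
Let $\Omega,N,\sigma,\al,\ga$ be as in Theorem \ref{th1}. Suppose that $0\le\rho_0\in L^1\cap L^\ga$, $\na\rho_0^{\al-1/2}\in L^2$, and $m_0=\sqrt{\rho_0}\,z_0$ with $z_0\in L^2$. Then there is a global weak solution which satisfies \eqref{class} with $\tau=0$, $T=\infty$, and $(\rho,\rho u)(t)\to(\rho_0,m_0)$ in $\mathcal D'(\Omega)$ as $t\to0$.
\end{theorem}

The exponent $r_c$ cannot be lowered.

\begin{theorem}\label{th3}
{\rm(a)} Let $\ga>\al+1/N$, that is, $r_c>1$. If a weak solution on $\T^N$ or $\R^N$ has data $(\rho_0,v_0)$, then
\begin{equation}\label{morrey}
\rho_0(B_a(x))\le Ca^{N-N/r_c}|\log a|^2\qquad(x\in\Omega,\ 0<a\le1/2).
\end{equation}
In particular $\rho_0$ has no atoms. Moreover, for each $r\in[1,r_c)$ there is a compactly supported $\rho_0\in L^r$ which admits no weak solution, whatever $v_0$ is.

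{\rm(b)} If $\ga=\al+1/N$ and $\Omega=\R^N$, no weak solution has data $(\delta_0,v_0)$.
\end{theorem}

\begin{remark}
On $\R^N$, all finite measures with finite second moment are admissible if and only if $\ga<\al+1/N$. This resembles the threshold of Brezis--Friedman \cite{BF} for the heat equation with absorption. If in addition $\al<1$, a singular $\rho_0$ has $h_0=0$, so the flow may start from point masses with arbitrary velocities. For the shallow water case $N=2$, $\al=1$, $\ga=2$, the critical exponent is $r_c=3/2$.
\end{remark}

\begin{remark}
Theorem \ref{th2} contains Theorems 1.1--1.4 of \cite{LX}. It removes their upper bounds on $\ga$ and their extra integrability condition on $m_0$. It covers the symmetric stress in $\R^3$ with $\al\neq1$, which is left open in \cite[Remark 1.4]{LX}. Compared with \cite{BVY}, it adds the whole space, all dimensions, and $\al\ge4$ when $\ga\ge\al/2$.
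\end{remark}

\begin{remark}
Some questions are not settled here. The condition $\al\le2\ga$ enters only in \eqref{flat}, but we cannot remove it, so the cases $2\ga<\al<4$ in the statement of \cite{BVY} are not recovered. Apart from Theorem \ref{th3}(b), we do not treat the borderline $r=r_*<\ga$. Theorem \ref{th3} concerns only solutions satisfying \eqref{near0}. Finally, we need both the relation $g=\rho h'-h$ and the condition $v_0\in L^2(d\rho_0)$. Thus a jump of $\rho_0$ must be accompanied by a singular part of the momentum.
\end{remark}

Let us describe the proofs. The BD entropy contains $\int\rho^\ga$, which may be infinite initially. We replace the pressure potential by a function $F(t,\rho)$ that grows like $\rho^r$ at $t=0$ and like $\rho^\ga$ afterwards. The part of the pressure that $F$ does not balance acts on $v$ as a force. The cost $F_t$ is absorbed by the dissipation when $r>r_*$. This is Lemma \ref{key}, the main new estimate.

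To construct solutions that obey it, we regularize by a force acting only on $w=u+\kappa(t)\na s$. For constant $\kappa$ this velocity comes from \cite{BDZ}. Here $\kappa(0)$ is close to $1$, so that the initial energy drops out. As in \cite{LX}, damping and parabolicity keep the approximate density away from vacuum. The limit is taken by the renormalization of \cite{LV}, and $\R^N$ is reached through large tori, as in \cite{AHS}. Theorem \ref{th3} comes from a virial identity for $\rho v$.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3} respectively.

\section{Proof of Theorem \ref{th1}}

Throughout, $\chi$ is a smooth radial function with $1_{B_1}\le\chi\le1_{B_2}$, and $j_a$ is a standard mollifier supported in $B_a$. We fix exponents
\[
(\al-1)_+<\beta'<\beta,\qquad \vartheta=\frac{\beta'}{2\beta}<\frac12,\qquad \al_0\in(1-1/N,1),\quad\al_0\le\al .
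\]

\subsection{A priori estimates}

We work on $\T_L=(\R/L\mathbb Z)^N$ with $L\ge1$. Fix $q=N+3$ and an integer $m>N/2+6$. Let $\Lambda=(1-\Delta)^m$ and $\|w\|_m^2=\int w\cdot\Lambda w$. Let $\ve,\eta\in(0,1]$, and let $\theta(t)>0$ be smooth and nondecreasing. Put
\[
h_\ve=h+\ve\rho,\qquad S_\ve=S+\ve\rho\log\rho,\qquad s_\ve=S_\ve',\qquad\kappa=(1+\theta)^{-1}.
\]
Let $\mathbb S_\ve$ be \eqref{stress} with $h_\ve$ in place of $h$; note that $g=\rho h_\ve'-h_\ve$. For approximate solutions we write
\[
v=u+\na s_\ve(\rho),\qquad w=u+\kappa\na s_\ve(\rho)=\kappa(v+\theta u).
\]
The approximate system is
\begin{equation}\label{app}
\begin{cases}\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\div\mathbb S_\ve+\na P=f\triangleq-\ve|w|^{q-2}w-\eta\Lambda w_t .\end{cases}
\end{equation}
With $\Pi=\rho^\ga/(\ga-1)$, define
\[
U=\int\rho|u|^2,\quad X=\int\rho|v|^2,\quad I=\int|\na Z|^2,\quad E=\frac U2+\int\Pi,\quad W=\frac\eta2\|w\|_m^2,
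\]
\[
D_0=\int\Big((1+\sigma)h_\ve|\mathcal Au|^2+\theta\,\mathbb S_\ve:\na u+\ve(1+\theta)|w|^q\Big).
\]
We have $I\le\int\rho|\na s_\ve|^2\le2(U+X)$ and $\mathbb S_\ve:\na u\ge\min\{1,N\beta\}h_\ve|\mathcal Du|^2$.

\begin{lemma}\label{exist}
For smooth data with positive density, \eqref{app} has a global classical solution with $\rho>0$. It satisfies
\begin{gather}
(\rho v)_t+\div(\rho v\otimes u)+\na P=(1+\sigma)\div(h_\ve\mathcal Au)+f,\label{vapp}\\
\frac d{dt}\Big(\frac X2+\theta E+(1+\theta)W\Big)+D_0=-\int v\cdot\na P+\theta'(E+W).\label{id1}
\end{gather}
Moreover, $\mathcal E=X/2+\int\Pi+\theta E+(1+\theta)W$ satisfies
\begin{equation}\label{id2}
\mathcal E'+D_0+\al\ga\int\rho^{\ga+\al-3}|\na\rho|^2\le\frac{\theta'}\theta\,\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
Consider first any classical solution. The gradient of $(h_\ve)_t+\div(h_\ve u)+g\div u=0$ is
\begin{equation}\label{gradh}
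(\rho\na s_\ve)_t+\div(\rho\na s_\ve\otimes u)+\div\mathbb S_\ve^0=0,\qquad
\mathbb S^0_\ve=h_\ve(\na u)^{\rm tr}+g\div u\,\mathbb I .
\end{equation}
Adding the momentum equation gives \eqref{vapp}. Test \eqref{vapp} with $v$ and the momentum equation with $\theta u$. Since $\mathcal Av=\mathcal Au$ and $v+\theta u=(1+\theta)w$, we get \eqref{id1}. Adding $\frac d{dt}\int\Pi=\int u\cdot\na P$ gives \eqref{id2}.

By \eqref{gradh}, system \eqref{app} is equivalent to
\begin{gather}
\rho_t+\div(\rho w)=\kappa\div(h_\ve'(\rho)\na\rho),\label{par}\\
(\rho+\eta\Lambda)w_t=\mathcal R\triangleq-\rho u\cdot\na w+\div(\mathbb S_\ve-\kappa\mathbb S_\ve^0)-\na P+\kappa'\na h_\ve-\ve|w|^{q-2}w,\notag
\end{gather}
where $u=w-\kappa\na s_\ve$. Let $w\in Y_T=C^{1/2}([0,T];H^m)$ be given. The maximum principle bounds $\rho$ and $1/\rho$ in \eqref{par}. The theory of scalar quasilinear parabolic equations \cite[Ch.~V]{LSU} then gives a unique classical solution. Schauder estimates for the differentiated equation bound $\rho,\na\rho,\na^2\rho$ in $C^{5/2,5/4}$, in terms of $T$, $\|w\|_{Y_T}$, $\|\rho(0)\|_{C^{9/2}}$ and $\min\rho(0)$. By compactness and uniqueness, $\rho\in C([0,T];C^3)$ depends continuously on $w$.

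The operator $(\rho+\eta\Lambda)^{-1}$ is bounded from $H^{-m}$ to $H^m$ and from $L^2$ to $H^{2m}$. Hence the map
\[
w\mapsto w_0+\int_0^t(\rho+\eta\Lambda)^{-1}\mathcal R\,dt'
\]
is continuous on $Y_T$ and sends bounded sets to bounded sets of ${\rm Lip}([0,T];H^{2m})$. For small $T$ it preserves the unit ball about the datum $w_0$, and Schauder's theorem gives a local solution.

On bounded time intervals, \eqref{id2} bounds $w$ in $L^\infty H^m$. It therefore bounds $\rho^{\pm1}$ in $L^\infty$, and then $u$ in $L^2H^1$. So $\mathcal R$ is bounded in $L^2H^{-1}$, $w_t$ in $L^2H^m$, and $w$ in $Y_T$. The preceding bounds apply, and the solution continues for all time.
\end{proof}

We shall use a weighted inequality of Nash type.

\begin{lemma}\label{nash}
Let $0<\rho\in H^1\cap L^\infty(\T_L)$ with $\int\rho\le M$, and let $p\ge1$. Let $G\ge0$ be nondecreasing, with $G(2z)\le C_GG(z)$. Then
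\[
\int_{\{\rho>4M\}}G(\rho)\rho^{\al-1+2p/N}\le C\Big(\int\rho^p\Big)^{2/N}\int G(\rho)\rho^{\al-3}|\na\rho|^2,
\]
where $C$ depends only on $N,\al,p,C_G$.
\end{lemma}

\begin{proof}
For $\lambda=2^kM$ with $k\ge1$, let $z=\min\{(\rho-\lambda)_+,\lambda\}$. This function vanishes on at least half of $\T_L$. Hence $\|z^2\|_{N/(N-1)}\le C\|\na z^2\|_1$, with $C$ independent of $L$ by scaling. H\"older's inequality gives $\|z\|_2\le C|\{\rho>\lambda\}|^{1/N}\|\na z\|_2$, and so
\[
\lambda^2|\{\rho>2\lambda\}|\le C\Big(\lambda^{-p}\int\rho^p\Big)^{2/N}\int_{\{\lambda<\rho<2\lambda\}}|\na\rho|^2 .
\]
Multiply by $G(\lambda)\lambda^{\al-3+2p/N}$ and sum over $k$.
\end{proof}

Taking $p=1$ and $G=\rho^\al$, and then using H\"older's inequality, we get
\begin{equation}\label{GN}
\int\rho^{1+2\beta}\le C(1+I),\qquad\int\rho^{1+\beta'}\le C(1+I)^{\vartheta},\qquad C=C(M).
\end{equation}

We come to the main estimate. Let $r$ be as in Theorem \ref{th1}, and put
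\[
e=(\ga-\al)_+,\qquad\nu=\al-1+2r/N>0,\qquad
\omega=\begin{cases}(\ga+e-r)/\nu,&r<\ga,\\0,&r=\ga.\end{cases}
\]
Then $\omega<1$. Indeed, let $r<\ga$. If $\ga\ge\al$, the inequality $\omega<1$ is equivalent to $r>r_*$. If $\ga<\al$, then $\ga-r<\al-1<\nu$. Fix $\delta$ and $\zeta$ by
\[
0<2\delta\le\min\{1-2\vartheta,\,1-\omega\},\qquad\zeta(t)=t^{1-\delta}.
\]
By Young's inequality, for each $c>0$,
\begin{equation}\label{young}
t^{-\delta}(1+y)^\vartheta\le c\,\zeta y+C_c/\zeta\qquad(y\ge0,\ 0<t\le1).
\end{equation}
Let $d(x)$ be the distance from $x$ to $0$ in $\T_L$.

\begin{lemma}\label{key}
Let $\theta=\ve+t^2$. Suppose that, for some $M\ge1$,
\begin{equation}\label{datab}
\int\big(\rho(1+d^2)+\rho^r\big)+X+\ve E+W\le M\quad\text{at }t=0 .
\end{equation}
Then there are $t_0\in(0,1]$ and $C$, depending on $M$ and the exponents but not on $L,\ve,\eta$, such that
\begin{equation}\label{keyest}
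\sup_{0<t\le t_0}\Big(X+t^2E+W+\int\rho d^2+\zeta\int P\Big)+\int_0^{t_0}\big(D_0+\zeta(U+I)\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t\le1$.

\emph{Step 1: the diffusion of the density.} Put $\mathcal M=1+\int\rho d^2$. We have
\[
-C(\rho+\rho^{\al_0})\le S_\ve\le C(\rho+\rho^{1+\beta'}),\qquad
\rho^{\al_0}\le\rho(1+d^2)+(1+d^2)^{-\al_0/(1-\al_0)} .
\]
The last term has bounded integral, because $2\al_0/(1-\al_0)>N$. With \eqref{GN}, this gives
$-C_1\mathcal M\le\int S_\ve\le C(1+I)^\vartheta$. Also
\[
\frac d{dt}\int S_\ve=\int\rho u\cdot\na s_\ve\le\frac12(X-U-I),\qquad\mathcal M'\le2\sqrt{\mathcal MU}.
\]
By \eqref{young}, the quantity $\mathcal K=\zeta\int S_\ve+(C_1+1)\mathcal M\ge\mathcal M$ satisfies
\begin{equation}\label{st1}
\mathcal K'+\frac\zeta4(U+I)\le\frac C\zeta(X+\mathcal K).
\end{equation}

\emph{Step 2: a time-dependent pressure potential.} Let $\bar r=r$ if $r>1$, and $\bar r=0$ if $r=1$. Define
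\[
\phi(t,z)=\min\{1,\,z^{\bar r-\ga}+\zeta z^e\},\qquad
F(t,\rho)=\ga\int_0^\rho(\rho-z)z^{\ga-2}\phi(t,z)\,dz .
\]
Then $\phi\ge\zeta$, and $\phi=1$ for $z\le1$. Integration gives
\[
F\ge\zeta\Pi,\qquad F(0,\rho)\le C(\rho+\rho^r),\qquad\rho^r\le C(\rho+F).
\]
Therefore the functional
\[
\cL=\frac X2+\theta E+(1+\theta)W+\int F+\mathcal K
\]
satisfies $\cL\ge1$, $\cL(0)\le C$ and $\int\rho^r\le C\cL$. Since $\rho F_{\rho\rho}=\phi P'$ and $u=v-\na s_\ve$,
\[
\frac d{dt}\int F-\int v\cdot\na P\le\int F_t-D_1-\int(1-\phi)v\cdot\na P,\qquad
D_1\triangleq\al\ga\int\phi\,\rho^{\ga+\al-3}|\na\rho|^2 .
\]
The last integral is bounded in absolute value by $D_1/2+C\int(1-\phi)^2\phi^{-1}\rho^{\ga-\al}\rho|v|^2$. Where $\phi<1$ we have $\rho>1$ and $\phi\ge\zeta\rho^{\ga-\al}$. Hence
\begin{equation}\label{st2}
\frac d{dt}\int F-\int v\cdot\na P\le\int F_t-\frac{D_1}2+\frac C\zeta X .
\end{equation}

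\emph{Step 3: the term $F_t$.} We claim that
\begin{equation}\label{st3}
\int F_t\le\frac{D_1}2+\frac C\zeta\cL^2 .
\end{equation}
If $r=\ga$, then $F_t=0$. Let $r<\ga$, and put $G(\rho)=\rho^\ga\min\{1,\zeta\rho^e\}$. Its doubling constant is at most $2^{\ga+e}$. From $\phi_t\le t^{-1}\min\{1,\zeta z^e\}$ we get $F_t\le CG(\rho)/t$. As $G\le\rho^\ga\phi$, Lemma \ref{nash} with $p=r$ gives, for $K\ge4M$,
\[
\int F_t\le\frac C{tK^\nu}\int_{\{\rho>K\}}G\rho^\nu+\frac Ct\int_{\{\rho\le K\}}G
\le\frac{C\cL^{2/N}}{tK^\nu}D_1+Ct^{-\delta}K^{\ga+e-r}\cL .
\]
Choose $K^\nu=C_2\cL^{2/N}/t$ with $C_2$ large. The first term is then at most $D_1/2$. The second is at most $Ct^{-\delta-\omega}\cL^{1+2\omega/N}\le C\cL^2/\zeta$. This proves \eqref{st3}.

\emph{Step 4: conclusion.} Since $t\Pi\le F$, we have $\theta'(E+W)\le t^\delta\zeta U+C\cL$. Adding \eqref{id1}, \eqref{st1}, \eqref{st2} and \eqref{st3}, we find, for $t^\delta\le1/8$,
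\[
\cL'+D_0+\frac\zeta8(U+I)\le Ct^{\delta-1}\cL^2 .
\]
The coefficient $t^{\delta-1}$ is integrable. So $\cL$ stays bounded on an interval $[0,t_0]$ with $t_0$ as stated, and \eqref{keyest} follows.
\end{proof}

\subsection{Compactness results}

We first remove the term of high order.

\begin{lemma}\label{eta}
Fix $L,\ve,\theta$ and smooth data with positive density. Along a sequence $\eta\to0$, the solutions of Lemma \ref{exist} converge in $L^2(\T_L\times(0,T))$, for every $T$, to a pair $(\rho,u)$ with
\begin{equation}\label{regul}
\rho^{\pm1}\in L^\infty(\T_L\times(0,T)),\qquad u,\ \na\rho\in L^\infty(0,T;L^2),\qquad\na u\in L^2(0,T;L^2).
\end{equation}
The limit solves \eqref{app} in $\mathcal D'$, with $f$ replaced by the weak limit of $-\ve|w|^{q-2}w$ in $L^{q'}$.
\end{lemma}

\begin{proof}
Constants here are independent of $\eta$. By \eqref{id2}, $w$ is bounded in $L^q(\T_L\times(0,T))$. Let $y=\rho$ or $y=1/\rho$, and $z=y^{p/2}$ with $p\ge2$. Since $\kappa h_\ve'\ge c>0$, equation \eqref{par} gives
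\[
\frac d{dt}\int z^2+c\int|\na z|^2\le Cp^2\int|w|^2z^2 ,
\]
with $c,C$ independent of $p$. For $p=2$ the right side is at most $\frac c2\|z\|_{H^1}^2+C\|w\|_q^{2q/(q-N)}\|z\|_2^2$, and $2q/(q-N)\le q$. Let $a_1=(N+2)/N$ and $a_2=q/(q-2)<a_1$. Gronwall's lemma and the parabolic Sobolev inequality bound $y$ in $L^{2a_1}_{x,t}$. For general $p$ we obtain
\[
\|y\|^p_{L^{pa_1}_{x,t}}\le C\|y(0)\|_\infty^p+Cp^2\|y\|^p_{L^{pa_2}_{x,t}} .
\]
Moser iteration bounds $y$ in $L^\infty$. Now \eqref{id2} gives uniform bounds in the spaces \eqref{regul}.

The Aubin--Lions lemma gives strong convergence of $\rho$. Next, $(\rho u+\eta\Lambda w)_t$ is bounded in $L^{q'}H^{-m}$, $\rho u$ is bounded in $L^\infty L^2$, and $\eta\Lambda w\to0$ in $L^\infty H^{-m}$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence of $\rho u$ converges in $L^\infty H^{-1}$. Since $u$ converges weakly in $L^2H^1$, the integrals $\iint\rho|u|^2$ converge to that of the limit. So $u$ converges strongly in $L^2$, and we can pass to the limit in \eqref{app}.
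\end{proof}

These limits may be renormalized in the velocity.

\begin{lemma}\label{renu}
Let $(\rho,u)$ satisfy \eqref{regul}, the continuity equation, and
$(\rho u)_t+\div(\rho u\otimes u)=\div\Sigma+\Gamma$, with $\Sigma\in L^2_{x,t}$ and $\Gamma\in L^1_{x,t}$. Then for $\varphi\in C_c^\infty(\R^N)$, with gradient $\varphi'$ and Hessian $\varphi''$,
\begin{equation}\label{renm}
(\rho\varphi(u))_t+\div\big(\rho u\varphi(u)-\Sigma^{\rm tr}\varphi'(u)\big)-\Gamma\cdot\varphi'(u)=-\Sigma:\big(\varphi''(u)\na u\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_a=j_a*\rho$ and $u_a=j_a*(\rho u)/\rho_a$. This pair solves the same equations, with right side $\div(j_a*\Sigma)+j_a*\Gamma-\div\mathcal Q_a$, where
\[
\mathcal Q_a(x)=\int j_a(x-y)\rho(y)\,(u(y)-u_a(x))^{\otimes2}\,dy .
\]
So \eqref{renm} holds for it, with these terms. The value $u_a(x)$ is an average of $u$ over $B_a(x)$ with a density at most $Ca^{-N}$. Poincar\'e's inequality therefore gives
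\[
a^{-N}\int_{B_a(x)}|u-u_a(x)|^2\le Ca^2e_a(x),\qquad e_a(x)\triangleq a^{-N}\int_{B_a(x)}|\na u|^2 .
\]
Now $\int j_a(x-y)\rho(y)(u(y)-u_a(x))dy=0$. Differentiating this identity gives $|\na u_a|^2\le Ce_a$. The identity also shows that only the derivative of $j_a$ contributes to $\na\mathcal Q_a$, whence $|\na\mathcal Q_a|\le Cae_a$. Thus, as $a\to0$, $\div\mathcal Q_a\to0$ in $L^1$, $u_a\to u$ in $L^2$, and $\na u_a\rightharpoonup\na u$ in $L^2$. The product of $j_a*\Sigma$ and $\varphi''(u_a)$ converges strongly in $L^2$, and \eqref{renm} follows.
\end{proof}

In the next lemma $L_n=1$ if $\Omega=\T^N$. If $\Omega=\R^N$, then $L_n\to\infty$, and we identify $\T_{L_n}$ with the cube of side $L_n$ centred at $0$.

\begin{lemma}\label{comp}
Assume \eqref{range}. Let $(\rho_n,u_n,f_n)$ be given by Lemma \ref{eta} on $\T_{L_n}$, with $\ve_n\to0$ and $f_n\to0$ in $L^1_{\rm loc}$. Suppose that for all $0<\tau<T$,
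\begin{equation}\label{unif}
\sup_{[\tau,T]}\int\big(\rho_n^\ga+\rho_n|u_n|^2+|\na Z(\rho_n)|^2\big)
+\int_\tau^T\!\!\int\big(h_{\ve_n}|\na u_n|^2+|\na\rho_n^{\frac{\ga+\al-1}2}|^2\big)\le C_{\tau,T},
\end{equation}
and that the masses are bounded. Then, along a subsequence, $(\rho_n,\rho_nu_n,h_{\ve_n}(\rho_n))\to(\rho,\rho u,h(\rho))$ in $L^1_{\rm loc}(\Omega\times(0,\infty))$ and $u_n\to u$ a.e. on $\{\rho>0\}$, where $(\rho,u)$ is a weak solution.
\end{lemma}

\begin{proof}
Let $Q$ be a compact subset of $\Omega\times(0,\infty)$. By \eqref{GN} and Lemma \ref{nash} with $p=1$, $G=\rho^\ga$,
\begin{equation}\label{high}
\iint_Q\big(\rho_n^{1+2\beta}+\rho_n^{\ga+1/N+\beta}\big)\le C .
\end{equation}
Split $P=P_\flat+P_\sharp$, where $P_\flat=\min\{P,1\}$. Since $\al\le2\ga$,
\begin{equation}\label{flat}
P_\flat\le\sqrt h .
\end{equation}
Also $\na P_\sharp=B(\rho)\na Y(\rho)$, where $Y=\frac{2\ga}{\ga+\al-1}(\rho^{(\ga+\al-1)/2}-1)_+$, $B=\rho$ for $\rho\le1$, and $B=\rho^{(\ga+1/N-\beta)/2}$ for $\rho\ge1$. By \eqref{high}, $B(\rho_n)^2$ is equi-integrable. We use Lemma \ref{renu} with
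\[
\Sigma_n=\mathbb S_{\ve_n}-P_\flat(\rho_n)\mathbb I,\qquad\Gamma_n=f_n-\na P_\sharp(\rho_n).
\]
Both are bounded in $L^1(Q)$. By \eqref{unif} and \eqref{flat}, so is $|\Sigma_n||\na u_n|$. Hence the right side of \eqref{renm} has $L^1(Q)$ norm at most $C\|\varphi''\|_\infty$.

\emph{Step 1: pointwise convergence.} Let $y_n=\rho_n\varphi(u_n)$, with $\varphi\in C_c^\infty$ or $\varphi=1$. By \eqref{renm} or the continuity equation, $j_a*y_n$ is bounded in $W^{1,1}_{\rm loc}$ in space and time for each $a$. If $c\in C_c^\infty(0,\infty)$, then $\na(c(\rho_n)y_n)$ is bounded in $L^2(Q)$. By \eqref{high}, $c$ can be chosen to make $(1-c(\rho_n))y_n$ uniformly small in $L^1(Q)$. Hence $j_a*y_n-y_n\to0$ in $L^1_{\rm loc}$ as $a\to0$, uniformly in $n$, and $y_n$ is precompact in $L^1_{\rm loc}$.

Pass to a subsequence along which $\rho_n\to\rho$ a.e., and $\rho_n\varphi(u_n)$ converges a.e. for all $\varphi$ in a countable dense subset of $C_0(\R^N)$. At a.e. point of $\{\rho>0\}$, Fatou's lemma shows that $u_n$ has a finite cluster point $u$. The convergence of all the $\varphi(u_n)$ forces $u_n\to u$ there. Put $u=0$ on $\{\rho=0\}$.

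Let $c$ be continuous with $c(0)=0$ and $c(\rho_n)^2$ equi-integrable, and let $\psi$ be bounded and continuous. Vitali's theorem, together with the Cauchy--Schwarz inequality on $\{\rho=0\}$, gives
\begin{equation}\label{vit}
c(\rho_n)\psi(u_n)\to c(\rho)\psi(u)\ \text{ in }L^2(Q),\qquad
c(\rho_n)\sqrt{\rho_n}u_n\to c(\rho)\sqrt\rho u\ \text{ in }L^1(Q).
\end{equation}
The gradients of $Z(\rho_n)$, $Y(\rho_n)$ and $\rho_n^{(\ga+\al-1)/2}$ converge weakly in $L^2(Q)$. We may assume that $\mathbb G_n=\sqrt{h(\rho_n)}\na u_n\rightharpoonup\mathbb G$. The bounds \eqref{class} follow by lower semicontinuity.

\emph{Step 2: the momentum equation.} We have $\ve_n\rho_n\na u_n\to0$ in $L^1(Q)$. By \eqref{vit}, every term on the left of \eqref{renm} passes to the limit, with $\sqrt h\,\mathbb G$ in place of $h\na u$. The limit of the left side is therefore a measure of local mass at most $C\|\varphi''\|_\infty$. Take $\varphi(\xi)=\varphi_k(\xi)=\xi_i\chi(\xi/k)$. Then $|\varphi_k|\le|\xi|$, $|\varphi_k'|\le C$ and $|\varphi_k''|\le C/k$. Dominated convergence as $k\to\infty$ gives the $i$-th momentum equation.

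\emph{Step 3: the remaining identities.} Let $\pi\in C[0,\infty)\cap C^1(0,\infty)$ satisfy $\pi(0)=0$ and $|\pi'|\le Ch'$. Then
\[
\na\big(\pi(\rho_n)\varphi_k(u_n)\big)=\frac{\pi'}{h'}(\rho_n)\sqrt{\rho_n}\,\varphi_k(u_n)\na Z(\rho_n)+\frac\pi{\sqrt h}(\rho_n)\,\mathbb G_n^{\rm tr}\varphi_k'(u_n).
\]
Letting $n\to\infty$ by \eqref{vit}, and then $k\to\infty$, we get
\begin{equation}\label{ident}
\na(\pi u)=\frac{\pi'}{h'}\sqrt\rho u\otimes\na Z+\frac\pi{\sqrt h}\,\mathbb G .
\end{equation}
The choice $\pi=h$ gives Definition \ref{def1}(i).

For (iii), we may assume $b(0)=0$. Put $\pi=\rho b'-b$, so that $\pi'/h'=b''/s'$. By \eqref{regul} and the continuity equation, $\rho_n\in W^{1,1}_{x,t}$. The chain rule gives
\[
b(\rho_n)_t+\div(b(\rho_n)u_n)+(\pi/\sqrt h)(\rho_n)\operatorname{tr}\mathbb G_n=0 .
\]
The function $b^2/\rho$ vanishes at $0$ and is at most $C(1+\rho^{1+2\beta'})$. So \eqref{vit} lets us pass to the limit. The trace of \eqref{ident} turns the result into \eqref{ren}.
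\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $L_n=1$ if $\Omega=\T^N$, and $L_n=n$ if $\Omega=\R^N$. Restrict $\rho_0$ to the half-open period cube, regard it as a measure on $\T_{L_n}$, and set
\[
\rho_{0n}=j_{1/n}*\rho_0+n^{-N-3},\qquad v_{0n}=\frac{j_{1/n}*(v_0\rho_0)}{\rho_{0n}},\qquad u_{0n}=v_{0n}-\na s_{\ve_n}(\rho_{0n}).
\]
The Cauchy--Schwarz inequality gives $\int\rho_{0n}|v_{0n}|^2\le\int|v_0|^2d\rho_0$. The masses, second moments and $L^r$ norms of $\rho_{0n}$ are bounded. For fixed $n$, $E(0)$ is bounded for $\ve_n\le1$, so we can choose $\ve_n\le1/n$ with $\ve_nE(0)\le1$. Take $\theta=\ve_n+t^2$. For all small $\eta$, \eqref{datab} holds with $M$ independent of $n$.

Lemma \ref{key} gives $\mathcal E(\tau)\le C_\tau$ for $0<\tau\le t_0$. Then \eqref{id2} gives \eqref{unif} and $\ve_n\int_0^T\!\int|w|^q\le C_T$. In particular, the damping force has $L^{q'}$ norm at most $C_T\ve_n^{1/q}$.

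Let $\psi\in C_c^\infty(\Omega)$ and $t\le t_0$. By \eqref{keyest} and \eqref{GN},
\begin{equation}\label{small}
\int_0^t\Big(\sqrt U+\int P+\int_{\operatorname{supp}\psi}h_{\ve_n}\Big)dt'\le Ct^{\delta/2}.
\end{equation}
The continuity equation and \eqref{vapp} therefore yield
\begin{equation}\label{trace}
\Big|\int(\rho(t)-\rho_{0n})\psi\Big|+\Big|\int\big((\rho v)(t)-\rho_{0n}v_{0n}\big)\psi\Big|\le C_\psi\big(t^{\delta/4}+\ve_n^{1/q}+\eta^{1/2}\big).
\end{equation}

Let $\eta\to0$ by Lemma \ref{eta}, and then $n\to\infty$ by Lemma \ref{comp}. We obtain a weak solution $(\rho,u)$. Since $\rho_nv_n=\rho_nu_n+\na h_{\ve_n}(\rho_n)$, estimate \eqref{trace} passes to the limit for a.e. $t$, and the data are attained.

The sequence $\sqrt{\rho_n}v_n=\sqrt{\rho_n}u_n+\na Z(\rho_n)+2\ve_n\na\sqrt{\rho_n}$ is bounded in $L^\infty(0,1;L^2)$. Its last term is locally bounded in $L^2$ and tends to $0$ in $\mathcal D'$. So its weak limit equals $\sqrt\rho v$ on $\{\rho>0\}$, while $\sqrt\rho v=0$ a.e. elsewhere. Together with \eqref{keyest}, \eqref{small} and Fatou's lemma, this proves \eqref{near0} and \eqref{smooth}.

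It remains to show that $h(\rho(t))\to h_0$ in $\mathcal D'$ in the cases stated. This is clear for $\al=1$. Otherwise we use that the classical solutions satisfy
\begin{equation}\label{Sgrowth}
\frac d{dt}\int S(\rho)=\int\rho(v-\na s_\ve)\cdot\na s\le X/4\le C .
\end{equation}
If $\al>1$ and $\rho_0\in L^\al$, this gives $\int\rho(t)^\al\le\int\rho_0^\al+Ct$. Hence $\rho(t)\to\rho_0$ strongly in $L^\al$.

If $\al<1$, the moment bound makes the functions $\rho_n^\al$ uniformly tight, because $2\al/(1-\al)>N$. Since $\rho_{0n}\to\rho_0^{ac}$ a.e., \eqref{Sgrowth} and Fatou's lemma give $\int\rho(t)^\al\ge\int h_0-Ct$. Let $\bar h$ be a weak limit point of $\rho(t)^\al$ in $L^{1/\al}$ as $t\to0$. By tightness, $\int\bar h\ge\int h_0$. By concavity, $\bar h\le\al c^{\al-1}\rho_0+(1-\al)c^\al$ as measures for every $c>0$, so $\bar h\le h_0$ a.e. Thus $\bar h=h_0$. \qed

\section{Proof of Theorem \ref{th2}}

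Replace $y=Z(\rho_0)$ by $\min\{(y-1/n)_+,n\}$, which lies in $H^1$. If $\Omega=\R^N$, multiply it by a sufficiently wide cutoff. Then mollify. Dominated convergence at each step gives $0\le y_n\in C_c^\infty(\Omega)$ with
\[
\|\na y_n\|_2\le\|\na y\|_2+1,\qquad Z^{-1}(y_n)\to\rho_0\ \text{ in }L^1\cap L^\ga .
\]
Take $z_n\in C_c^\infty(\Omega)$ with $z_n\to z_0$ in $L^2$. If $\Omega=\R^N$, choose $L_n\ge n$ so that the open period cube contains both supports. On $\T_{L_n}$ put
\[
\rho_{0n}=Z^{-1}(y_n+c_n),\qquad u_{0n}=z_n/\sqrt{\rho_{0n}},
\]
with $c_n>0$ so small that $\|\rho_{0n}-Z^{-1}(y_n)\|_{L^1\cap L^\ga}\le1/n$. Choose $\ve_n\le1/n$ with $\ve_n\|\na\sqrt{\rho_{0n}}\|_2\le1$.

We use \eqref{app} with $\theta\equiv1$. For small $\eta$, $\mathcal E(0)$ is bounded independently of $n$. Then \eqref{id2} gives \eqref{unif} with $\tau=0$ and $T=\infty$, and also $\ve_n\iint|w|^q\le C$. By \eqref{app} and \eqref{GN}, for $\psi\in C_c^\infty(\Omega)$ and $t\le1$,
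\[
\Big|\int(\rho(t)-\rho_{0n})\psi\Big|+\Big|\int\big((\rho u)(t)-\rho_{0n}u_{0n}\big)\psi\Big|\le C_\psi\big(t^{1/2}+\ve_n^{1/q}+\eta^{1/2}\big).
\]
Since $\rho_{0n}u_{0n}\to m_0$ in $L^1_{\rm loc}$, Lemmas \ref{eta} and \ref{comp} give the theorem. \qed

\section{Proof of Theorem \ref{th3}}

Let $(\rho,u)$ be a weak solution with data $(\rho_0,v_0)$. Fix $V\ge1$ with $\|\sqrt\rho v\|_{L^2}\le V$ a.e. on $(0,1)$. Functions on $\T^N$ are extended periodically. In this section $\delta=1/2-\vartheta$, so that \eqref{young} holds. If $\Phi$ is a smooth radial vector field with compact support, then $\na\Phi$ is symmetric, and \eqref{veq} gives the virial identity
\begin{equation}\label{virial}
\frac d{dt}\int\rho v\cdot\Phi=\int\rho v\otimes u:\na\Phi+\int P\div\Phi .
\end{equation}

\subsection{A local estimate}

\begin{lemma}\label{local}
Let $R\le2$, $\lambda>0$ and $0<t\le\min\{1,R^2\lambda^{1-\al}\}$. Suppose that $\int_{B_{2R}}\rho\le C_0\lambda R^N$ on $(0,t)$. Then
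\[
\int_0^t\|\sqrt\rho u\|_{L^2(B_R)}dt'\le C(\lambda R^{N+2})^{1/2}\big(t\lambda^{\al-1}R^{-2}\big)^{\delta}+CVt,
\]
where $C$ depends only on $C_0$ and the exponents.
\end{lemma}

\begin{proof}
We use only \eqref{ren} and the relation $v=u+\na s$. Both are unchanged if length, density and time are measured in the units $R$, $\lambda$ and $R^2\lambda^{1-\al}$. So we may take $R=\lambda=1$, with $V$ rescaled accordingly.

Let $b=S-S(1)-s(1)(\rho-1)\ge0$. Then $b\le C(1+\rho^{1+\beta'})$ and $\rho b'^2+Z^2\le C(1+\rho^{1+2\beta'})$. For a large integer $k$ put
\[
y=\int\chi^{2k}b(\rho),\qquad A=\int\chi^{2k}\rho^{1+2\beta},\qquad A_1=\int\chi^{2k-2}(1+\rho^{1+2\beta'}).
\]
Equation \eqref{ren} and Young's inequality give
\[
y'+\frac14\int\chi^{2k}\big(\rho|u|^2+|\na Z|^2\big)\le C(V^2+A_1).
\]
The function $z=(\chi^{2k}\rho^{1+2\beta})^{1-1/N}$ satisfies
\[
|\na z|\le C\big(\chi^k|\na Z|+\chi^{k-1}Z\big)\,(\chi^{2k}\rho^{1+2\beta})^{1/2-1/N}\rho^{1/N}.
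\]
Note that $A$ is finite for a.e. time, since $Z\in H^1_{\rm loc}$ and $\rho\in L^1$. The inequality $\|z\|_{N/(N-1)}\le C\|\na z\|_1$ and the mass bound give $A\le C\int\chi^{2k}|\na Z|^2+CA_1$. As $\beta'<\beta$, for large $k$ we have $A_1\le cA+C_c$ for every $c>0$. Consequently
\[
y'+c\Big(A+\int_{B_1}\rho|u|^2\Big)\le C(1+V^2),\qquad y\le C(1+A)^\vartheta\le C(1+\|\na Z\|_{L^2(B_2)})^{2\vartheta}.
\]
By \eqref{near0}, $\|\na Z\|_{L^2(B_2)}$ is integrable in time. As $2\vartheta<1-\delta$, there are times $t_j\to0$ with $t_j^{1-\delta}y(t_j)\to0$. Multiply the differential inequality by $\zeta$, integrate from $t_j$, and use \eqref{young}. This gives
\[
\int_0^t\zeta\int_{B_1}\rho|u|^2\,dx\,dt'\le C(t^\delta+V^2t^{2-\delta}).
\]
The Cauchy--Schwarz inequality in time finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th3}(a)}

Translate $x$ to $0$. Given $a_0\le1/2$, let $\lambda=a_0^{-N}\rho_0(\overline B_{a_0})$. We may assume that $\lambda$ is large, since otherwise \eqref{morrey} is trivial. Let $a\ge a_0$ be the largest radius with $\rho_0(\overline B_a)\ge\lambda a^N$, and put $\mathfrak m=\lambda a^N$. Then $\mathfrak m\le C$, $a$ is small, and $\rho_0(\overline B_R)\le\lambda R^N$ for $R>a$. For a small constant $c_*>0$ set
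\[
t_*=c_*\min\{a^2\lambda^{1-\al},\ a\sqrt{\mathfrak m}/V\}\le1 .
\]

We first control the mass in all balls $B_R$ with $R\ge a$ at once, as is done for the porous medium equation in \cite{BCP}. Let $\mu_R(t)=\|\sqrt\rho\,\chi(\cdot/R)\|_2$. The continuity equation gives $|\mu_R'|\le CR^{-1}\|\sqrt\rho u\|_{L^2(B_{2R})}$. We claim that on $[0,t_*]$,
\begin{equation}\label{boot}
|\mu_R(t)-\mu_R(0)|\le\tfrac12(\lambda R^N)^{1/2}\qquad(a\le R\le1).
\end{equation}
As long as \eqref{boot} holds, $\int_{B_R}\rho\le C\lambda R^N$ for $a\le R\le4$; for $R\ge1$ this is because $\lambda$ is large. Lemma \ref{local} then gives
\begin{equation}\label{path}
\int_0^t\|\sqrt\rho u\|_{L^2(B_R)}dt'\le Cc_*^\delta(\lambda R^{N+2})^{1/2}(a/R)^{2\delta}\qquad(a\le R\le2).
\end{equation}
For small $c_*$ this improves the factor $\frac12$ in \eqref{boot} to $\frac14$. By continuity, \eqref{boot} and \eqref{path} hold up to $t_*$. In particular $\int_{B_{2a}}\rho\ge\mathfrak m/4$, and so $\int_{B_{2a}}P\ge c\lambda^\ga a^N$ on $(0,t_*)$.

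Now take $\Phi=\chi(x)\,x\,(1+|x|^2/a^2)^{-N/2}$ in \eqref{virial}. We have
\[
|\Phi|\le Ca(1+|x|/a)^{1-N},\qquad|\na\Phi|\le C(1+|x|/a)^{-N},\qquad\div\Phi\ge c1_{B_{2a}}-Ca^N1_{B_2}.
\]
Summing the mass bound and \eqref{path} over dyadic annuli gives
\[
\sup_{t<t_*}\int\rho|\Phi|^2\le Ca^2\mathfrak m|\log a|,\qquad\int_0^{t_*}\big\|\,|\na\Phi|\sqrt\rho u\big\|_2\,dt\le Ca\sqrt{\mathfrak m}.
\]
Integrate \eqref{virial} over $(0,t_*)$. Since $P$ is integrable and $a^N\le a\sqrt{\mathfrak m}$, we obtain
\[
t_*\lambda^\ga a^N\le Ca\sqrt{\mathfrak m}\,|\log a| ,
\]
where $C$ now depends on the solution. According to which term defines $t_*$, this reads
\[
\lambda^{2\ga-2\al+1}a^{N+2}\le C|\log a|^2\qquad\text{or}\qquad\lambda^\ga a^N\le C|\log a| .
\]
In both cases $\lambda^{r_c}\le Ca^{-N}|\log a|^2\le Ca_0^{-N}|\log a_0|^2$, which proves \eqref{morrey}.

If $1\le r<p<r_c$, the function $|x|^{-N/p}1_{B_{1/2}}$ lies in $L^r$ and violates \eqref{morrey}. \qed

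\subsection{Proof of Theorem \ref{th3}(b)}

Suppose that $\rho_0=\delta_0$ and $\ga=\al+1/N$. We compare the second moment with the R\'enyi entropy, a device used for nonlinear diffusion in \cite{CT}. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\rho\,dx)$, and put
\[
R=\|x\|,\qquad J=\langle v,x\rangle,\qquad H=\int\rho^\al,\qquad\ell^{-N}=H^{1/(\al-1)} .
\]
For $\al=1$ we take $\ell^{-N}=\exp\int\rho\log\rho$. Insert the cutoffs $\chi(x/k)$ in the continuity equation, in \eqref{ren} with $b=S$, and in \eqref{virial}, and let $k\to\infty$. We get $\int\rho=1$, $R(t)\le\int_0^t\|u\|$, and
\[
RR'=\langle u,x\rangle=J+NH,\qquad NH\ell'/\ell=-\langle u,\na s\rangle,\qquad J'=\langle u,v\rangle+N\int P .
\]
The cutoff error in \eqref{ren} vanishes because $\rho s^2\le C(\rho^{2\al_0-1}+\rho^{1+2\beta})$, whose integral over $B_{2k}$ is $o(k^2)$ locally uniformly in $t>0$.

The means $(\int\rho^{1+p})^{1/p}$ increase with $p$, and $\ell^{-N}$ is the one with $p=\al-1$. H\"older's inequality with the weight $R^2+|x|^2$ gives $\int\rho^{\al_0}\le CR^{N(1-\al_0)}$. Sobolev's inequality gives $\|h\|_{L^{N/(N-1)}}\le C\|\na s\|$. Hence
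\[
\ell\le CR,\qquad\int P\ge H/\ell,\qquad\|\na s\|\ge cH/\ell=c\,\ell^{-N\beta}.
\]
For small $t$ we thus have $\|\na s\|\ge2V$. Then $\ell'\ge c\|\na s\|\ge c'\|u\|\ge c'R'$. So $\ell$ and $R$ are comparable, $y=N\log(R/\ell)$ is bounded, and $H/R\to\infty$ as $t\to0$.

The field $\xi=\na s+NHx/R^2$ is orthogonal to $x$. The identities above give
\[
y'=\frac{\langle v,\xi\rangle-\|\xi\|^2}H\le\frac{V^2-\|\xi\|^2}{2H},\qquad
R\Big(\frac JR\Big)'=\|v\|^2-\frac{J^2}{R^2}-\langle v,\xi\rangle+N\int P\ge\frac{cH}R-V\|\xi\| .
\]
By Young's inequality there is a constant $C_3$ such that, for small $t$,
\[
\Big(\frac JR-C_3y\Big)'\ge\frac{cH}{2R^2}-\frac CH\ge\frac{cH}{4R^2}\ge c'\,\frac{R'}R .
\]
The function $J/R-C_3y$ is bounded, while $\log R\to-\infty$ as $t\to0$. This is a contradiction. \qed

\end{document}
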